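\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C^\infty_c}
\newcommand{\dnh}{\operatorname{div}^{\mathrm{nh}}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ep}{\operatorname{ep}}
\newcommand{\Gnh}{\Gamma^{\mathrm{nh}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

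\title{Reversibility of non-holonomic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochgerner and Ratiu proved that a Chaplygin system with compact base has a smooth preserved measure exactly when the induced diffusion on the base is time-reversible or, equivalently, produces no entropy. We extend this criterion to all non-holonomic systems with linear constraints and a proper symmetry group. Compactness, ellipticity and non-explosion are not needed, and the measures may be singular. We also make the criterion quantitative: the entropy production rate of any stationary measure is half the mean square divergence of the deterministic flow. For controllable systems, reversible measures are automatically smooth. Four examples mark the limits of these results.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two kinds of irreversibility of a non-holonomic system: the contraction of phase space volume by its flow, and the entropy production of its constrained Brownian motion. Hochgerner \cite{H10} found that the drift of the noisy Chaplygin ball is governed by the density of the preserved measure. Hochgerner and Ratiu \cite{HR} then showed that the two kinds of irreversibility occur together for all Chaplygin systems with compact base. We remove these two hypotheses and sharpen the equivalence to an identity.

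\subsection{Motivation and main idea}

Consider a connected Riemannian manifold $(Q,\mu)$, a constraint subbundle $\D\subset TQ$, and a Lie group $G$ acting properly by isometries which preserve $\D$. The group may be trivial and the action need not be free. The Lagrangian is the kinetic energy, and $\pi:Q\to M:=Q/G$ is the projection to the base. Constrained Brownian motion $\Gnh$ is the diffusion on $Q$ with generator
\begin{equation}\label{e:A}
 A=\tfrac12\sum_i\big(u_iu_i-\Pi\nabla_{u_i}u_i\big).
\end{equation}
Here $(u_i)$ is a local orthonormal frame of $\D$, $\nabla$ is the Levi-Civita connection, and $\Pi$ is the orthogonal projection onto $\D$; see \cite[Section~4]{HR}. Put $\Gamma^M=\pi\circ\Gnh$.

The system is $G$-Chaplygin if $\pi$ is a principal bundle and $\D$ is the horizontal bundle of a connection. If, in addition, $M$ is compact, then by \cite[Theorem~1.2]{HR} the existence of a smooth preserved measure on $\D/G$ is equivalent to reversibility of $\Gamma^M$, and to the vanishing of its entropy production rate. The proof uses Kolmogorov's criterion \cite{Kol} for elliptic diffusions. For other systems one meets two obstacles.
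\begin{itemize}
\item The statement becomes false. The base of the Chaplygin sleigh is a point, so that $\Gamma^M$ is reversible, while the sleigh has no smooth preserved measure in general.
\item The diffusion on the base may be degenerate and may explode. Its stationary measures need not have densities, so the usual formulas for time reversal and entropy production are not available.
\end{itemize}

To deal with the first obstacle we reverse time in $C([0,T],Q)/G$ instead of $C([0,T],Q/G)$. The former space forgets where on its orbit a path starts, but it retains the motion along the orbits. To deal with the second we express both the flow and the diffusion through one first order operator, the trace over $\D$ of the covariant derivative. Its adjoint makes sense for any measure.

\subsection{Outline and statement of results}

\subsubsection{Non-holonomic systems and preserved measures}
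A Radon measure $m$ on $M$, together with Lebesgue measure on the fibers of $\D$, defines a measure $\lambda_m$ on $\D/G$. In Section~\ref{sec:2} we attach to $m$ its \emph{compressibility} $\I(m)\in[0,\infty]$. It is finite when the divergence of the non-holonomic flow with respect to $\lambda_m$ has the form $v\mapsto-\mu(\beta_m,v)$ with $\beta_m$ square integrable, and then
\[
 \I(m)=\tfrac12\int_M|\beta_m|^2\,dm .
\]
Thus $2\I(m)$ is the mean square divergence when positions are distributed according to $m$ and velocities are standard Gaussian. For smooth measures and free actions, $\beta_m=0$ is the known condition for volume preservation. See \cite{CCLM,GM} for Chaplygin systems, and Fedorov, Garc\'ia-Naranjo and Marrero \cite{FGM} and Clark and Bloch \cite{CB} for general ones. We need this condition in a weak form.

\subsubsection{Time reversal on manifolds}
Section~\ref{sec:3} contains a time reversal formula and two entropy estimates for degenerate diffusions. The entropy production formula for elliptic diffusions is in \cite{JQQ}. Da Costa and Pavliotis \cite{DP}, building on \cite{HP,MNS}, extended it to degenerate ones. They assume that there is no explosion and that the stationary probability has a density with some weak differentiability. Our coefficients are smooth, where theirs are locally Lipschitz, but we need neither of these assumptions, and we work modulo a group.

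\subsubsection{Reversible non-holonomic diffusions}
Start $\Gnh$ on an orbit chosen according to $m$, and keep the paths which have not exploded by time $T$. This gives a measure $\bP^T_m$ on $C([0,T],Q)/G$. Let $R$ denote reversal of time. We call $\Gnh$ \emph{$m$-reversible modulo $G$} if $R_*\bP^T_m=\bP^T_m$ for all $T>0$. Its \emph{entropy production rate} is
\[
 \ep(m)=\liminf_{T\to0}\tfrac1T H\big(\bP^T_m\,\big|\,R_*\bP^T_m\big),
\]
where $H$ is relative entropy. We call $m$ \emph{stationary} if $\int Af\,dm=0$ for all invariant $f\in C^\infty(Q)$ whose support is compact modulo $G$. Every invariant Radon measure of $\Gamma^M$ is stationary. The following three theorems are proved in Section~\ref{sec:4}.

\begin{theorem}\label{thm:1}
Let $m$ be any Radon measure on $M$. Then $\ep(m)\ge\I(m)$. If $m$ is stationary, then the lower limit defining $\ep(m)$ is a limit and
\[
 \ep(m)=\I(m).
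\]
For every $m$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item the non-holonomic flow preserves $\lambda_m$;
\item $\Gnh$ is $m$-reversible modulo $G$;
\item $\ep(m)=0$.
\end{enumerate}
The system has a smooth preserved measure if and only if these conditions hold for some smooth $m$.
\end{theorem}

The system is \emph{controllable modulo $G$} if any two points of $Q$ can be joined by following sections of $\D$ and infinitesimal generators of the action. This holds for Chaplygin systems, for bracket generating constraints, and whenever $\D$ and the orbit directions span $TQ$.

\begin{theorem}\label{thm:2}
For a system which is controllable modulo $G$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item there is a smooth preserved measure;
\item there is a preserved measure with a density which is continuous at every point of the zero section and is not identically zero there;
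\item $\Gnh$ is $m$-reversible modulo $G$ for some Radon measure $m\ne0$;
\item $\ep(m)=0$ for some Radon measure $m\ne0$.
\end{enumerate}
A measure as in {\upshape(3)} or {\upshape(4)} is smooth, stationary, and unique up to a constant factor.
\end{theorem}

The last theorem determines how much of the entropy production can be seen in the base. Let $\ep^M(m)$ be defined like $\ep(m)$, using the paths of $\Gamma^M$.

\begin{theorem}\label{thm:3}
Suppose that the action is free, and put $\V=\D\cap\ker T\pi$.
\begin{enumerate}[\upshape(1)]
\item Let $m$ be stationary with $\I(m)<\infty$, and let $\beta_m^\perp$ be the component of $\beta_m$ orthogonal to $\V$. Then $\ep^M(m)=\frac12\int|\beta_m^\perp|^2\,dm$.
\item If $\V=0$, then Theorems~\ref{thm:1} and \ref{thm:2} also hold for reversibility and entropy production of $\Gamma^M$.
\item If $M$ is compact, then every stationary measure has a finite entropy production rate. If the system is also controllable modulo $G$, then there is exactly one stationary probability measure.
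\end{enumerate}
\end{theorem}

For Chaplygin systems with compact base, Theorems~\ref{thm:2} and \ref{thm:3} give back \cite[Theorem~1.2]{HR}. Two further special cases have a literature of their own. In sub-Riemannian geometry, Boscain, Neel and Rizzi \cite{BNR} study when the sub-Laplacian defined by a complement agrees with the one defined by a smooth volume. For integrable $\D$ and trivial $G$, stationary measures are the harmonic measures of Garnett \cite{Gar}.

\subsubsection{Examples}
Section~\ref{sec:5} disproves four natural strengthenings of Theorem~\ref{thm:2}. One cannot replace $\Gnh$ by $\Gamma^M$ in general, and one cannot omit controllability. Continuity at the zero section cannot be omitted, even for densities which are analytic elsewhere and lie between two positive constants. Finally, (1) does not imply (3) in the presence of a potential. The last two examples are Chaplygin systems with compact configuration space.

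\section{Non-holonomic systems and preserved measures}\label{sec:2}

We write $\ip{\,,}$ for $\mu$ and $r\ge1$ for the rank of $\D$. The non-holonomic vector field $X$ on $\D$ describes the Lagrange--d'Alembert equations $\dot q\in\D$, $\Pi\nabla_{\dot q}\dot q=0$. Measures are non-negative throughout.

\subsection{The non-holonomic divergence}
For a section $Y$ of $\D$ and a function $f$ on $Q$, define
\[
 \dnh Y=\sum_i\ip{\nabla_{u_i}Y,u_i},\qquad \grad f=\sum_i(u_if)\,u_i .
\]
These expressions do not depend on the orthonormal frame $(u_i)$ of $\D$, and
\begin{equation}\label{e:leibniz}
 \dnh(fY)=f\dnh Y+Yf,\qquad A=\tfrac12\dnh\grad .
\end{equation}

\begin{lemma}\label{lem:fiber}
For $F\in\Cc(\D)$ put $Y_F(q)=\int_{\D_q}F(v)\,v\,dv$. Then
\[
 \int_{\D_q}XF\,dv=(\dnh Y_F)(q).
\]
Every compactly supported smooth section of $\D$ is of the form $Y_F$.
\end{lemma}

\begin{proof}
Let $\gamma^l_{ij}=\ip{\nabla_{u_i}u_j,u_l}$, which is skew in $j,l$. In the coordinates $v=\sum v^iu_i$,
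\begin{equation}\label{e:X}
 X=\sum_i v^iu_i-\sum_{i,j,l}\gamma^l_{ij}v^iv^j\frac{\partial}{\partial v^l}.
\end{equation}
Integrate by parts in $v$ and use $\gamma^l_{il}=0$. This gives
\[
 \int XF\,dv=\sum_iu_i(Y_F^i)+\sum_{j,l}\gamma^l_{lj}Y_F^j=\dnh Y_F.
\]
Given $Y$, take $F(v)=\ip{Y,v}\,\psi(|v|^2)$, where $\psi\in\Cc(\R)$ satisfies $\int_{\R^r}(v^1)^2\psi(|v|^2)\,dv=1$. Then $Y_F=Y$.
\end{proof}

\subsection{Measures on quotients}\label{sec:lift}
Fix a right Haar measure $dg$ on $G$. For functions and sections write $\bar f(z)=\int_Gf(gz)\,dg$ and $\bar Y=\int_Gg^*Y\,dg$; these averages are invariant. Since the action is proper, there is a smooth function $c\ge0$ on $Q$ with $\bar c=1$, whose support meets $\pi^{-1}(K)$ in a compact set for every compact $K\subset M$.

Let $S$ be $Q$, $\D$ or $C([0,T],Q)$. We regard functions on $S/G$ as invariant functions on $S$, and measures on $S/G$ as measures on the invariant Borel sets. The \emph{lift} of such a measure $\nu$ is the measure $\tilde\nu$ on $S$ given by $\int f\,d\tilde\nu=\int\bar f\,d\nu$. For invariant $\Phi\ge0$ we have
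\begin{equation}\label{e:descend}
 \int\Phi\,d\nu=\int c\,\Phi\,d\tilde\nu,
\end{equation}
where $c$ is evaluated at the base point of a vector or at the initial point of a path. Hence lifting is injective. It commutes with equivariant maps, and each $g\in G$ multiplies $\tilde\nu$ by a constant given by the modular function.

A measure on $M$ or $\D/G$ is \emph{smooth} if its lift has a strictly positive $C^\infty$ density. For free actions this is the usual notion. An example is $m_0=\pi_*(c\operatorname{vol}_\mu)$. Densities on $\D/G$ are taken with respect to $\lambda_{m_0}$ for a smooth $m_0$. Note that $\tilde\lambda_m=dv\,\tilde m(dq)$ for every $m$.

A Radon measure $\nu$ on $\D/G$ is \emph{preserved} if it is invariant under the local flow induced by $X$. Equivalently, $\tilde\nu$ is invariant under the local flow of $X$, that is, $\int XF\,d\tilde\nu=0$ for all $F\in\Cc(\D)$.

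\subsection{Compressibility}
Let $\Sec$ be the space of smooth invariant sections of $\D$ whose support is compact modulo $G$. Since $s=\overline{cs}$, it consists exactly of the averages of compactly supported smooth sections.

\begin{definition}
The \emph{compressibility} of a Radon measure $m$ on $M$ is
\[
 \I(m)=\sup_{s\in\Sec}\int_M\big(\dnh s-\tfrac12|s|^2\big)\,dm .
\]
\end{definition}

The space $\Sec$ is dense among the invariant Borel sections which are square integrable for $m$. Indeed, such a section $\beta$ satisfies $\int\ip{\beta,\bar Y}\,dm=\int\ip{\beta,Y}\,d\tilde m$, so it vanishes almost everywhere if it is orthogonal to $\Sec$. By the Riesz theorem, $\I(m)$ is finite if and only if there is a square integrable invariant section $\beta_m$ with
\begin{equation}\label{e:beta}
 \int\dnh s\,dm=\int\ip{\beta_m,s}\,dm\qquad(s\in\Sec).
\end{equation}
In that case $\I(m)=\frac12\int|\beta_m|^2\,dm$. Taking $s=\bar Y$ shows that \eqref{e:beta} is equivalent to
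\begin{equation}\label{e:beta-up}
 \int\dnh Y\,d\tilde m=\int\ip{\beta_m,Y}\,d\tilde m
\end{equation}
for all compactly supported smooth sections $Y$ of $\D$. By Lemma~\ref{lem:fiber}, this in turn is equivalent to
\begin{equation}\label{e:div}
 \int XF\,d\tilde\lambda_m=\int\ip{\beta_m,v}\,F\,d\tilde\lambda_m\qquad(F\in\Cc(\D)).
\end{equation}
So $-\ip{\beta_m,v}$ is the divergence of the flow with respect to $\lambda_m$.

If the action is free and $m_0$ is smooth, then $s\mapsto\dnh s-\operatorname{div}_{m_0}(\pi_*s)$ is linear over $C^\infty(M)$. Hence \eqref{e:beta} holds with a smooth section $\beta_{m_0}$. For smooth $\rho>0$, \eqref{e:leibniz} gives
\begin{equation}\label{e:change}
 \beta_{\rho m_0}=\beta_{m_0}-\grad\log\rho .
\end{equation}
For a Chaplygin system and the Riemannian volume $m_0$ of the base, $\beta_{m_0}$ is dual to the one-form $\beta$ of \cite{HR}.

The second part of the next proposition uses the homogeneity argument of Kozlov \cite{Koz}; see also \cite{CCLM,FGM}.

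\begin{proposition}\label{prop:pm}
\begin{enumerate}[\upshape(1)]
\item The measure $\lambda_m$ is preserved if and only if $\I(m)=0$.
\item Let $\rho\lambda_{m_0}$ be preserved, where $m_0$ is smooth and $\rho$ is continuous at every point of the zero section. Let $\rho_0$ be the restriction of $\rho$ to the zero section. Then $\I(\rho_0m_0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the equivalence of \eqref{e:beta} and \eqref{e:div} for $\beta_m=0$. For (2), let $F\in\Cc(\D)$ and $F_\eps(v)=F(v/\eps)$. By \eqref{e:X} we have $XF_\eps(v)=\eps\,(XF)(v/\eps)$. Therefore
\[
 0=\eps^{-r-1}\int XF_\eps\;\rho\,d\tilde\lambda_{m_0}=\int XF(v)\,\rho(\eps v)\,d\tilde\lambda_{m_0}.
\]
As $\eps\to0$, the function $\rho(\eps v)$ tends to $\rho_0$ uniformly on compact sets. Thus $\lambda_{\rho_0m_0}$ is preserved.
\end{proof}

\subsection{Controllable systems}
We use the orbit theorem of Sussmann \cite{Sus} in the following form. The orbits of the group generated by the flows of a family of complete vector fields are immersed submanifolds. If there is only one orbit, then for any points $x,z$ there are members $Z_1,\dots,Z_p$ of the family such that
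\begin{equation}\label{e:Psi}
 \Psi(\xi)=e^{\xi_pZ_p}\circ\dots\circ e^{\xi_1Z_1}(x),\qquad\xi\in\R^p,
\end{equation}
takes the value $z$ at a point where $\Psi$ is a submersion. In particular, the images of the family under the group span every tangent space.

\begin{proposition}\label{prop:reg}
Let the system be controllable modulo $G$. Then a Radon measure $m\ne0$ with $\I(m)=0$ is smooth, and any two such measures are proportional.
\end{proposition}

\begin{proof}
Put $n=\tilde m$. Call a vector field $Z$ \emph{admissible} if there is $h\in C^\infty(Q)$ with $\int(Zf+hf)\,dn=0$ for all $f\in\Cc(Q)$. The admissible fields form a $C^\infty(Q)$-module, which does not change when $n$ is multiplied by a smooth positive function. Sections $Z$ of $\D$ are admissible with $h=\dnh Z$, by \eqref{e:leibniz} and \eqref{e:beta-up}. Infinitesimal generators of the action are admissible with constant $h$.

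Let $Z$ be admissible and complete, with flow $\varphi_t$. The functions
\[
 f_t=(f\circ\varphi_t)\exp\int_0^th\circ\varphi_\tau\,d\tau
\]
satisfy $\partial_tf_t=Zf_t+hf_t$, so $\int f_t\,dn$ is constant. Hence $\varphi_t$ maps $n$ to a smooth positive multiple of $n$, and so it maps admissible fields to admissible fields. Apply the orbit theorem to the compactly supported sections of $\D$ and the infinitesimal generators. It follows that the admissible fields span every tangent space.

In a small chart we thus have $\partial_jn=h_jn$ in the sense of distributions, with smooth $h_j$. If $n$ lies in a local Sobolev space, then so do its derivatives. Hence $n$ has a $C^\infty$ density. Along curves this density solves a linear differential equation, so its zero set is open and closed. As $Q$ is connected, the density is positive.

Let $\rho m$ be a second such measure. Then $\rho$ is smooth and invariant, and
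\[
 \int Y\rho\,dn=\int\dnh(\rho Y)\,dn-\int(\dnh Y)\rho\,dn=0
\]
for all compactly supported sections $Y$. So $\grad\rho=0$, and $\rho$ is constant by controllability.
\end{proof}

\section{Time reversal on manifolds}\label{sec:3}

Let $Y_0,\dots,Y_k$ be smooth vector fields on a manifold $N$, and let $W$ be Brownian motion in $\R^k$. Let $\Gamma$ solve the Stratonovich equation
\begin{equation}\label{e:sde}
 \delta\Gamma=Y_0(\Gamma)\,\delta t+\sum_{i=1}^kY_i(\Gamma)\,\delta W^i
\end{equation}
up to its explosion time $\zeta$. Its generator is $L=Y_0+\frac12\sum Y_iY_i$.

We use the following standard facts \cite{IW,Kun}. Solutions are pathwise unique, and their law depends only on $L$ and the initial point. If the vector fields have compact support, the solutions form a flow of diffeomorphisms. This flow depends smoothly on parameters, and its derivatives have moments of all orders, locally uniformly in time. In that case $P_th(x)=E_x[h(\Gamma_t)]$ is smooth for smooth $h$, and $\partial_tP_th=LP_th$.

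Put $\Omega_T=C([0,T],N)$ and $(Rw)_t=w_{T-t}$. A Radon measure $n$ on $N$ defines a $\sigma$-finite measure $\bP^T_n$ on $\Omega_T$ by
\begin{equation}\label{e:path}
 \int\Phi\,d\bP^T_n=\int E_x[\Phi(\Gamma);\,T<\zeta]\,n(dx).
\end{equation}

\subsection{The reversed process}

\begin{theorem}\label{thm:rev}
Let $n$ be a Radon measure on $N$ and let $b:N\to\R^k$ be a Borel map with $|b|\in L^2_{\mathrm{loc}}(n)$. Suppose that
\begin{equation}\label{e:dual}
 \int f\,Lh\,dn=\int h\Big(Lf-\sum_i b_iY_if\Big)dn\qquad(f,h\in\Cc(N)).
\end{equation}
Then, for $n$-almost every initial point,
\[
 \E_t=\exp\Big(-\int_0^tb(\Gamma_\tau)\cdot dW_\tau-\tfrac12\int_0^t|b(\Gamma_\tau)|^2\,d\tau\Big)
\]
is defined for $t<\zeta$. For all $T>0$ and all Borel functions $\Phi\ge0$ on $\Omega_T$,
\begin{equation}\label{e:rev}
 \int\Phi\,dR_*\bP^T_n=\int E_x[\Phi(\Gamma)\,\E_T;\,T<\zeta]\,n(dx).
\end{equation}
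\end{theorem}

\begin{proof}
We first change time so as to obtain a diffusion with a smooth semigroup and an invariant measure. Then we identify the martingale problem of the reversed process, as in \cite{HP}, and apply Girsanov's theorem.

\emph{Step 1: the time change.} Fix a compact set $K\subset N$. Choose $\chi\in\Cc(N)$ with $\chi\ge0$ and $\chi=1$ near $K$, such that $O=\{\chi>0\}$ satisfies $n(\partial O)=0$. This is possible because all but countably many level sets of a bump function are $n$-null. Let $\Gamma'$ solve \eqref{e:sde} for the fields
\[
 Y_i'=\chi Y_i\quad(i\ge1),\qquad Y_0'=\chi^2Y_0-\tfrac12\chi\sum_i(Y_i\chi)Y_i .
\]
Its generator is $L'=\chi^2L$. Its flow fixes the points outside $O$ and hence preserves $O$. Let $P'_t$ be its semigroup, and put
\[
 n'=\chi^{-2}n|_O,\qquad b'=\chi b,\qquad \hat L=L'-\sum_i b'_iY'_i .
\]

Let $h$ be a smooth function which vanishes outside $O$. The same is then true of $P'_th$, so $P'_th\in\Cc(N)$. On $O$ we have
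\begin{equation}\label{e:duhamel}
 \chi^{-2}(P'_th-h)=\int_0^tLP'_\tau h\,d\tau .
\end{equation}
Taking $f=1$ near $\overline O$ in \eqref{e:dual} gives $\int_NLP'_\tau h\,dn=0$. The integrand vanishes outside $\overline O$ and $n(\partial O)=0$, so the integral over $O$ vanishes as well. Integrating \eqref{e:duhamel} for $h\in\Cc(O)$ now shows that $n'$ is invariant for $P'_t$. Multiplying \eqref{e:duhamel} by $f\in\Cc(O)$ and using \eqref{e:dual}, we also obtain
\begin{equation}\label{e:dual2}
 \int f\,P'_th\,dn'-\int fh\,dn'=\int_0^t\!\!\int\hat Lf\;P'_\tau h\,dn'\,d\tau .
\end{equation}

\emph{Step 2: the martingale problem.} Let $\bP'$ be the path measure of $\Gamma'$ on $[0,T]$ with initial measure $n'$, and let $\hat\bP=R_*\bP'$. All one-time marginals of both measures equal $n'$. Fix $0=t_1<\dots<t_l\le s\le t\le T$ and $\Phi=\prod_jh_j(w_{t_j})$ with $h_j\in\Cc(O)$. The function $h(x)=E_x\prod_jh_j(\Gamma'_{s-t_j})$ is smooth and vanishes outside $O$. By invariance of $n'$ and the Markov property,
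\[
 \int\Phi\,\varphi(w_\tau)\,d\hat\bP=\int\varphi\,P'_{\tau-s}h\,dn'\qquad(s\le\tau\le T,\ \varphi\in L^1(n')).
\]
For $f\in\Cc(O)$, both $f$ and $\hat Lf$ lie in $L^1(n')$. So \eqref{e:dual2} yields
\[
 \int\Phi\Big(f(w_t)-f(w_s)-\int_s^t\hat Lf(w_\tau)\,d\tau\Big)d\hat\bP=0 .
\]
The expression in parentheses is $\hat\bP$-integrable. By a monotone class argument, the identity holds for every bounded Borel function $\Phi$ of the path up to time $s$.

Choose a bounded probability density $\varrho>0$ with respect to $n'$. We have shown that the probability measure $\varrho(w_0)\hat\bP$ solves the martingale problem for $\hat L$ in $O$, with initial law $\varrho n'$. Moreover, $\int_0^T|b'(w_t)|^2\,dt$ is finite almost everywhere for both $\bP'$ and $\hat\bP$, because its integral is $T\int_O|b|^2\,dn$.

\emph{Step 3: change of measure.} Embed $N$ in a Euclidean space and apply the representation theorem for continuous local martingales \cite[Section~II.7]{IW}. On an extension of $(\Omega_T,\varrho(w_0)\hat\bP)$ we find a Brownian motion $B$ such that $w$ solves the equation of $\Gamma'$ driven by $W=B-\int b'(w)\,dt$. Let $\E'$ be formed like $\E$ from $b'$, $w$ and this $W$. Let $\tau_l$ be the first time at which $\int_0^t|b'(w_\tau)|^2\,d\tau$ reaches $l$, with $\tau_l=\infty$ if there is none. Then
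\[
 1/\E'_{T\wedge\tau_l}=\exp\Big(\int_0^{T\wedge\tau_l}b'\cdot dB-\tfrac12\int_0^{T\wedge\tau_l}|b'|^2\,dt\Big)
\]
is a probability density. Under the new measure, $w_0$ has the same law as before, and $B_t-\int_0^{t\wedge\tau_l}b'\,d\tau$ is a Brownian motion independent of $w_0$. By pathwise uniqueness, $w$ agrees up to $\tau_l$ with the solution driven by this Brownian motion. Hence, for Borel $\Phi\ge0$,
\[
 \int_{\{\tau_l>T\}}\Phi\,\varrho(w_0)\,d\hat\bP=\int E_x[\Phi(\Gamma')\,\E'_T;\,\tau_l>T]\,\varrho(x)\,n'(dx).
\]
Let $l\to\infty$ and replace $\Phi$ by $\Phi/\varrho(w_0)$. This proves \eqref{e:rev} for $\Gamma'$, $n'$ and $b'$.

\emph{Step 4: removal of the time change.} Until the path leaves $K$, the primed and unprimed objects coincide. The set of paths contained in $K$ is invariant under $R$. So \eqref{e:rev} holds whenever $\Phi$ vanishes outside this set. Exhausting $N$ by compact sets proves both assertions.
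\end{proof}

\subsection{Entropy production modulo a group}
Let $\phi(t)=t\log t-t+1\ge0$. For $\sigma$-finite measures put $H(P|P')=\int\phi(dP/dP')\,dP'$ if $P\ll P'$, and $H(P|P')=\infty$ otherwise. For probability measures this is the usual relative entropy. It vanishes only if $P=P'$.

Suppose that $G$ acts properly on $N$ and leaves $L$ invariant; the individual $Y_i$ need not be invariant. Section~\ref{sec:lift} applies with $N$ in place of $Q$. For a Radon measure $m$ on $N/G$, formula \eqref{e:path} with invariant $\Phi$ defines a measure $\bP^T_m$ on $\Omega_T/G$. Each $g\in G$ maps the law of the diffusion started at $x$ to that of the diffusion started at $gx$. Hence the lift of $\bP^T_m$ is $\bP^T_{\tilde m}$, and the lift of $R_*\bP^T_m$ is $R_*\bP^T_{\tilde m}$. Since $R$ is an involution,
\[
 H_T(m):=H(\bP^T_m|R_*\bP^T_m)=H(R_*\bP^T_m|\bP^T_m).
\]

\begin{proposition}\label{prop:upper}
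Suppose that $n=\tilde m$ and $b$ satisfy the hypotheses of Theorem~\ref{thm:rev}, and that $|b|$ is invariant. Then $H_T(m)\le\frac T2\int|b|^2\,dm$ for all $T>0$.
\end{proposition}

\begin{proof}
By It\^o's formula, $\phi(\E_t)-\frac12\int_0^t\E_\tau|b(\Gamma_\tau)|^2\,d\tau$ is a local martingale on $[0,\zeta)$ which starts at $0$. Since $\phi\ge0$, localization and Fatou's lemma give
\begin{equation}\label{e:fatou}
 E_x[\phi(\E_T);\,T<\zeta]\le\tfrac12\int_0^TE_x\big[\E_t\,|b(\Gamma_t)|^2;\,t<\zeta\big]\,dt .
\end{equation}
By \eqref{e:rev} and \eqref{e:descend}, $R_*\bP^T_m$ has a density $D$ with respect to $\bP^T_m$. The invariant function $D$ is also the density for the lifted measures. So, by \eqref{e:rev}, $D(\Gamma)$ is the conditional expectation of $\E_T$ given the path, on the event $T<\zeta$. Jensen's inequality yields
\[
 H_T(m)=\int c(w_0)\,\phi(D)\,d\bP^T_{\tilde m}\le\int c(x)\,E_x[\phi(\E_T);\,T<\zeta]\,\tilde m(dx).
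\]
Now insert \eqref{e:fatou}. By \eqref{e:rev} on $[0,t]$ and \eqref{e:descend},
\begin{align*}
 \int c(x)\,E_x\big[\E_t|b(\Gamma_t)|^2;\,t<\zeta\big]\,\tilde m(dx)
 &=\int c(w_0)\,|b(w_t)|^2\,dR_*\bP^t_{\tilde m}\\
 &=\int|b(w_0)|^2\,d\bP^t_m\;\le\;\int|b|^2\,dm .\qedhere
\end{align*}
\end{proof}

For the lower bound we test against antisymmetric functions of the two endpoints. The functional in the proof is used in \cite{KBLJ} to estimate entropy production from data. A superscript $(1)$ or $(2)$ indicates the variable on which an operator acts.

\begin{proposition}\label{prop:lower}
Let $F\in C^\infty(N\times N)$ be antisymmetric and invariant under the diagonal action, with support compact modulo $G$. For every Radon measure $m$ on $N/G$,
\[
 \liminf_{T\to0}\frac{H_T(m)}T\ge\int\Big(2L^{(2)}F-\tfrac12\sum_{i=1}^k\big(Y^{(2)}_iF\big)^2\Big)(x,x)\,dm .
\]
\end{proposition}

\begin{proof}
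Regard $F$ as the function $F(w_0,w_T)$ on paths. It is bounded, it changes sign under $R$, and it vanishes outside a set of finite measure for both $\bP^T_m$ and $R_*\bP^T_m$. The elementary inequality $\phi(t)\ge ta-e^a+1$ gives
\[
 H_T(m)\ge\int F\,d\bP^T_m-\int(e^F-1)\,dR_*\bP^T_m=\int U\,d\bP^T_m,\qquad U:=F+1-e^{-F}.
\]
By properness, $U(x,\cdot)$ has compact support. Also $U(x,x)=0$. Hence
\[
 E_x[U(x,\Gamma_T);\,T<\zeta]=E_x\int_0^{T\wedge\zeta}L^{(2)}U(x,\Gamma_t)\,dt .
\]
The function $L^{(2)}U$ is continuous and invariant, with support compact modulo $G$. By dominated convergence, $T^{-1}\int U\,d\bP^T_m$ tends to $\int L^{(2)}U(x,x)\,dm$. Since $U=2F-\frac12F^2+O(F^3)$ and $F(x,x)=0$, this is the stated integral.
\end{proof}

\section{Reversible non-holonomic diffusions}\label{sec:4}

Embed $\D$ isometrically in a trivial bundle $Q\times\R^k$, and let $Y_1,\dots,Y_k$ be the orthogonal projections to $\D$ of the standard basis. For $v\in\D$ we then have
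\begin{equation}\label{e:frame}
 v=\sum_i\ip{v,Y_i}Y_i,\qquad|v|^2=\sum_i\ip{v,Y_i}^2 .
\end{equation}
By \eqref{e:leibniz}, $A=Y_0+\frac12\sum Y_iY_i$ with $Y_0=\frac12\sum(\dnh Y_i)Y_i$. So Section~\ref{sec:3} applies to $\Gnh$. If the action is free, we carry out this construction for the vector bundle $\D/G\to M$. The $Y_i$ are then invariant, and Section~\ref{sec:3} also applies to $\Gamma^M$, with the fields $\pi_*Y_i$ and the trivial group.

\subsection{Entropy production equals compressibility}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Lower bound.} Let $s\in\Sec$. Write $cs$ as a finite sum $\sum_jf_j\grad h_j$ with $f_j,h_j\in\Cc(Q)$. Choose $\chi\in\Cc(Q)$ equal to $1$ on the supports of the $f_j$, and set
\begin{equation}\label{e:F0}
 F_0(q,q')=\tfrac12\chi(q)\chi(q')\sum_j\big(f_j(q)+f_j(q')\big)\big(h_j(q')-h_j(q)\big).
\end{equation}
The average $F(q,q')=\int_GF_0(gq,gq')\,dg$ satisfies the hypotheses of Proposition~\ref{prop:lower}, and
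\[
 \sum_i\big(Y_i^{(2)}F\big)(q,q)\,Y_i(q)=\grad^{(2)}F(q,q)=\overline{cs}\,(q)=s(q).
\]
Thus $\sum(Y_i^{(2)}F)^2=|s|^2$ on the diagonal. The function $Y_i^{(1)}Y_i^{(2)}F$ is antisymmetric, so it vanishes there. Therefore, on the diagonal,
\[
 \dnh s=\sum_i\Big(\big(Y_i^{(1)}+Y_i^{(2)}\big)Y_i^{(2)}F+(\dnh Y_i)\,Y_i^{(2)}F\Big)=2A^{(2)}F .
\]
Proposition~\ref{prop:lower} now gives $\ep(m)\ge\int(\dnh s-\frac12|s|^2)\,dm$. Taking the supremum over $s$ proves $\ep(m)\ge\I(m)$.

\emph{Upper bound.} Let $m$ be stationary. If $\I(m)=\infty$, the lower bound already gives the result. Suppose $\I(m)<\infty$, and let $f,h\in\Cc(Q)$. Stationarity and \eqref{e:beta-up} give
\[
 \int\ip{\beta_m,\grad(fh)}\,d\tilde m=2\int A(fh)\,d\tilde m=2\int A\big(\overline{fh}\big)\,dm=0 .
\]
Since $2(fAh-hAf)=\dnh(f\grad h-h\grad f)$, it follows that
\begin{equation}\label{e:green}
 \int(fAh-hAf)\,d\tilde m=-\int h\,\ip{\beta_m,\grad f}\,d\tilde m .
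\end{equation}
This is \eqref{e:dual} with $b_i=\ip{\beta_m,Y_i}$, and $|b|=|\beta_m|$ by \eqref{e:frame}. Proposition~\ref{prop:upper} yields
\begin{equation}\label{e:HT}
 H_T(m)\le T\,\I(m)\qquad(T>0).
\end{equation}
Together with the lower bound, this shows that $H_T(m)/T\to\I(m)$.

\emph{The equivalences.} By Proposition~\ref{prop:pm}(1), condition (1) means $\I(m)=0$. In that case $m$ is stationary, by \eqref{e:beta} with $s=\grad f$. So \eqref{e:HT} gives $H_T(m)=0$ for all $T$, which is (2). Clearly (2) implies (3), and (3) implies $\I(m)=0$ by the lower bound.

If $m$ is smooth, so is $\lambda_m$. Conversely, Proposition~\ref{prop:pm}(2) turns any smooth preserved measure into a smooth $m$ with $\I(m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Clearly (1) implies (2). By Proposition~\ref{prop:pm}(2), condition (2) provides a measure $m\ne0$ with $\I(m)=0$. By Theorem~\ref{thm:1}, the measures with this property are exactly those in (3), and exactly those in (4), and they are stationary. By Proposition~\ref{prop:reg} they are smooth and proportional to each other. For such an $m$, the measure $\lambda_m$ is smooth and preserved, which gives (1).
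\end{proof}

\subsection{The diffusion on the base}
For the rest of this section the action is free.

\begin{proof}[Proof of Theorem~\ref{thm:3}, parts {\upshape(1)} and {\upshape(2)}]
Let $\Sec_0\subset\Sec$ be spanned by the sections $f\grad h$ with $f,h\in\Cc(M)$. Form \eqref{e:F0} from functions on $M$, and apply Proposition~\ref{prop:lower} on $M$. The computation in the proof of Theorem~\ref{thm:1} gives, for every Radon measure $m$,
\begin{equation}\label{e:lowerM}
 \ep^M(m)\ge\sup_{s\in\Sec_0}\int\big(\dnh s-\tfrac12|s|^2\big)\,dm .
\end{equation}
A vector $v\in\D$ is orthogonal to the gradients of all functions on $M$ exactly when $v\in\V$, and countably many functions suffice to test this. Hence a square integrable invariant section is orthogonal to $\Sec_0$ exactly when it lies in $\V$ almost everywhere. If $\I(m)<\infty$, the projection of $\beta_m$ onto the closure of $\Sec_0$ is therefore $\beta_m^\perp$. The right side of \eqref{e:lowerM} then equals $\frac12\int|\beta^\perp_m|^2\,dm$.

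If $m$ is also stationary, the derivation of \eqref{e:green} applies to $f,h\in\Cc(M)$ and the measure $m$. For such $f$ we may replace $\beta_m$ by $\beta_m^\perp$. Proposition~\ref{prop:upper} on $M$, with $b_i=\ip{\beta_m^\perp,Y_i}$, bounds the relative entropy on $[0,T]$ by $\frac T2\int|\beta_m^\perp|^2\,dm$. This proves (1).

If $\V=0$, the gradients of functions on $M$ span $\D$. So $\Sec_0=\Sec$ and $\beta_m^\perp=\beta_m$. Both bounds in the proof of Theorem~\ref{thm:1} then hold for $\Gamma^M$, and the rest of the proofs of Theorems~\ref{thm:1} and \ref{thm:2} is unchanged.
\end{proof}

\subsection{Compact base}
The finiteness statement below is related to the entropy bounds for stochastic flows in \cite{Bax}. For uniqueness we perturb a submersive control by noise, a device known from \cite{BL}. H\"ormander's condition is not used.

\begin{proof}[Proof of Theorem~\ref{thm:3}, part {\upshape(3)}]
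Let $P_t$ be the semigroup of $\Gamma^M$. It preserves $C^\infty(M)$, so the stationary measures are exactly the invariant ones. An invariant probability exists because $M$ is compact. Let $d=\dim M$, and let $m_0$ be the normalized volume of some Riemannian metric on $M$. The case $d=0$ is trivial, so assume $d\ge1$.

\emph{Finiteness.} Let $m$ be an invariant probability. The moment bound for the derivative of the flow and the semigroup property give $C,\kappa>0$ with
\[
 \|dP_tf\|_\infty\le Ce^{\kappa t}\|df\|_\infty .
\]
Mollify $m$ at a small scale $\eps$ and mix the result with $m_0$, giving weight $\eps$ to $m_0$. After enlarging $C$, we obtain a smooth probability density $\rho_0>0$ with
\[
 \rho_0\le C\eps^{-d},\qquad\Big|\int f\rho_0\,dm_0-\int f\,dm\Big|\le C\eps\|df\|_\infty .
\]
Let $\rho_tm_0$ be the law of $\Gamma^M_t$ for the initial law $\rho_0m_0$. The formal adjoint of $A$ is an operator of the form considered in Section~\ref{sec:3}, plus a smooth potential. So $\rho_t$ is smooth and positive by the Feynman--Kac formula. Write $\beta^t=\beta_{\rho_tm_0}$ and $B=\sup|\beta_{m_0}|$. By \eqref{e:beta} and \eqref{e:change},
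\begin{align*}
 \frac d{dt}\int\rho_t\log\rho_t\,dm_0=\int\rho_t\,A\log\rho_t\,dm_0
 &=\tfrac12\int\ip{\beta^t,\beta_{m_0}-\beta^t}\rho_t\,dm_0\\
 &\le\tfrac14B^2-\tfrac12\I(\rho_tm_0).
\end{align*}
Since $\int\rho_T\log\rho_T\,dm_0\ge0$, we deduce
\[
 \frac1T\int_0^T\I(\rho_tm_0)\,dt\le\tfrac12B^2+\frac2T\log(C\eps^{-d}).
\]
Take $T=\frac1{2\kappa}\log\frac1\eps$. Fix $s\in\Sec$ and put $f=\dnh s-\frac12|s|^2$. For $t\le T$,
\[
 \int f\,dm=\int P_tf\,dm\le\int f\rho_t\,dm_0+C^2\sqrt\eps\,\|df\|_\infty\le\I(\rho_tm_0)+C^2\sqrt\eps\,\|df\|_\infty .
\]
Average over $t$, let $\eps\to0$, and take the supremum over $s$. The result is $\ep(m)=\I(m)\le\frac12B^2+4\kappa d$.

\emph{Uniqueness.} Assume controllability modulo $G$, and write $Y_i$ also for $\pi_*Y_i$. The preimages of the orbits of $Y_1,\dots,Y_k$ partition $Q$ into immersed submanifolds. Sections of $\D$ and infinitesimal generators are tangent to all of them, so their integral curves cannot pass from one to another. Hence $M$ is a single orbit.

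Let $m$ be an invariant probability and let $S\subset M$ be a Borel set with $m(S)=0$. We claim that $m_0(S)=0$. By invariance there is a point $x$ with $P_t1_S(x)=0$ for all rational $t>0$. Fix $z\in M$ and choose $\Psi$ as in \eqref{e:Psi}, with each $Z_j$ among $Y_1,\dots,Y_k$. Let $\Psi_\eta(\xi)$ be the value at time $p$ of the solution of
\[
 \delta y=\big(\xi_jZ_j+\eta^2Y_0\big)(y)\,\delta t+\eta\sum_iY_i(y)\,\delta W^i\quad(j-1\le t\le j),\qquad y_0=x .
\]
Almost surely $\Psi_\eta(\xi)$ is smooth in $(\eta,\xi)$, and $\Psi_0=\Psi$. For $\eta>0$, the term containing $\xi$ is a Cameron--Martin shift of $W$. So the law of $\Psi_\eta(\xi)$ is equivalent to that of $\Gamma^M_{p\eta^2}$ started at $x$. By Fubini's theorem, almost surely $\Psi_\eta^{-1}(S)$ is Lebesgue null for all rational $\eta>0$.

Fix such an outcome. By the implicit function theorem, for small $\eta$ the map $\Psi_\eta$ takes the value $z$ at a point where it is a submersion. Thus $S$ is $m_0$-null near $z$. As $z$ was arbitrary, the claim follows.

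Suppose that $m_1\ne m_2$ are invariant probabilities. The positive and negative parts of $m_1-m_2$ are then invariant, non-zero and mutually singular. This is impossible, since $m_0$ is absolutely continuous with respect to each of them.
\end{proof}

\section{Examples}\label{sec:5}

\subsection{The Chaplygin sleigh}
Here $Q=G=\mathrm{SE}(2)$ and $M$ is a point. Let the sleigh have mass $1$ and moment of inertia $J$, and let $a$ be the distance from the blade to the center of mass. In terms of the forward velocity $u$ and the angular velocity $\omega$, the kinetic energy is $\frac12(u^2+(J+a^2)\omega^2)$, and the reduced equations are
\[
 \dot u=a\omega^2,\qquad\dot\omega=-\frac{a}{J+a^2}\,u\omega .
\]
Their divergence is $-au/(J+a^2)$. For the unit mass $m$ on $M$, Theorems~\ref{thm:1} and \ref{thm:3} give
\[
 \ep(m)=\frac{a^2}{2(J+a^2)^2},\qquad\ep^M(m)=0 .
\]
So none of the entropy production is visible in the base. A different stochastic model of the sleigh, with noise acting on the velocities, is examined from a thermodynamic point of view in \cite{JBR}.

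\subsection{A system which is not controllable}
Let $Q$ be the two-torus and let $G$ be trivial. Let $\D$ be spanned by $Y=\partial_x+\sin y\,\partial_y$, and choose a metric with $|Y|=1$. Then $\dnh(fY)=Yf$, so $\I(m)=0$ means that the flow of $Y$ preserves $m$. The measure $dx$ on the circle $y=0$ has this property, and hence it is reversible. No smooth measure has it, because the circle $y=\pi$ is attracting. By Theorem~\ref{thm:1} there is no smooth preserved measure.

To obtain non-integrable constraints, take the product with the Heisenberg group, equipped with its standard contact distribution and left invariant metric. On that factor $\dnh$ is the divergence for Haar measure, and both conclusions persist.

\subsection{An irreversible system with periodic reduced motion}
The remaining two examples are specified by their reduced equations.

\begin{lemma}\label{lem:real}
Let $(M,\mu_0)$ be a closed oriented Riemannian surface, $\mathbb J$ the rotation by a right angle, and $\ell$ a one-form. There is an $S^1$-Chaplygin system over $M$, whose constraint distribution is a contact structure, with reduced metric $\mu_0$ and reduced equation
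\[
 \nabla^{\mu_0}_{\dot x}\dot x=\ell(\dot x)\,\mathbb J\dot x .
\]
\end{lemma}

\begin{proof}
Choose a circle bundle $Q\to M$ with a connection form $\A$ of curvature $\kappa\,\mu_0(\mathbb J\cdot,\cdot)$, for a suitable constant $\kappa\ne0$. Put $\D=\ker\A$ and
\[
 \mu(\dot q,\dot q)=\mu_0(\dot x,\dot x)-\tfrac2\kappa\,\ell(\dot x)\A(\dot q)+C\A(\dot q)^2,\qquad x=\pi(q).
\]
This is positive definite for large $C$. Vary a horizontal curve in the direction of the horizontal lift of a field $w$. The variation of $\A(\dot q)$ is $\kappa\mu_0(\mathbb Jw,\dot x)=-\kappa\mu_0(w,\mathbb J\dot x)$. So the variation of the action is $\int\mu_0\big(w,\,-\nabla^{\mu_0}_{\dot x}\dot x+\ell(\dot x)\mathbb J\dot x\big)\,dt$, and the Lagrange--d'Alembert principle gives the stated equation.
\end{proof}

The following construction is an explicit instance of Mettler's Weyl connections on $S^2$ whose geodesics are the great circles \cite{Met}. Use spherical coordinates $(\vartheta,\varphi)$. Let $|v|_0$, $X_0$ and $\Lambda$ be the norm, the geodesic vector field and the Liouville measure of the round metric. The function $p=\sin^2\!\vartheta\,\dot\varphi$ is conserved by $X_0$. Put
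\[
 h=\sqrt{1+i\sin^2\vartheta}\quad(\operatorname{Re}h>0),\qquad f=\frac h{\sin\vartheta},\qquad\alpha=\dot\vartheta+ifp .
\]
With $z=\cos\vartheta$ we have
\[
 |\alpha|^2=|v|_0^2+\frac{2\operatorname{Im}h}{\sin^2\vartheta}\,\dot z\,p+\frac{|h|^2-1}{\sin^2\vartheta}\,p^2 .
\]
Both quotients are analytic functions of $\sin^2\vartheta$. The form $|\alpha|^2$ is positive definite away from the poles because $\operatorname{Re}h>0$, and it equals $|v|_0^2$ at the poles. So $\mu_0(v,v)=|\alpha|^2$ is an analytic metric on $S^2$.

Along round geodesics, $\ddot\vartheta=p^2\cos\vartheta/\sin^3\vartheta=-ff'p^2$. Hence $X_0\alpha=if'p\,\alpha$, and therefore
\[
 X_0|\alpha|^2=2\sigma(v)\,|\alpha|^2,\qquad\sigma=\cos\vartheta\,\operatorname{Im}(1/h)\,d\varphi .
\]
The one-form $\sigma$ is analytic on $S^2$ and is not closed. Let $\mathsf E$ be the radial vector field on the fibers of $TS^2$, and set
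\[
 X=X_0-\sigma(v)\,\mathsf E .
\]
This is a second order field which conserves $\mu_0(v,v)$. Its covariant acceleration for $\mu_0$ is quadratic in $v$ and orthogonal to $v$, so it has the form $\ell(v)\mathbb Jv$. By Lemma~\ref{lem:real}, $X$ is the reduced vector field of a Chaplygin system. Every non-constant reduced motion runs periodically around a great circle.

The divergence of $X$ with respect to $\Lambda$ is $-3\sigma(v)$, and $X|v|_0=-\sigma(v)|v|_0$. It follows that $X$ preserves the measure
\[
 \big(|\alpha|/|v|_0\big)^3\,\Lambda .
\]
Its density is analytic off the zero section and lies between two positive constants. Multiplying by $\exp(-1/|\alpha|^2)$ gives a preserved measure whose density is $C^\infty$ everywhere and vanishes only on the zero section.

On the other hand, $\Lambda=\lambda_{m_0}$ for a smooth $m_0$, and $\beta_{m_0}$ is dual to $3\sigma$. By \eqref{e:change}, no smooth $m$ has $\I(m)=0$. By Theorems~\ref{thm:2} and \ref{thm:3}, the stationary diffusion $\Gamma^M$ has a positive entropy production rate. So neither requirement on the zero section in Theorem~\ref{thm:2}(2) can be dropped. The importance of preserved measures whose densities are not strictly positive and $C^1$ was pointed out in \cite{GOU}, for a generalization of the Suslov problem.

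\subsection{A system with a potential}
An invariant potential adds to $X$ a vertical field which is constant on each fiber. Such a field preserves every $\lambda_m$. So conditions (1)--(3) of Theorem~\ref{thm:1} remain equivalent when a potential is added to the Lagrangian. However, a smooth preserved measure can then no longer be replaced by one of the form $\lambda_m$; compare the discussion of the non-holonomic particle in \cite{GM}. Here is an example with compact configuration space.

On the flat torus put $u=\sin x\sin y$ and $V=\frac12e^{2u}$. Apply Lemma~\ref{lem:real} with $\ell=-u_y\,dx$, and add the potential $V$. The reduced equations are
\[
 \ddot x=u_y\dot x\dot y-u_xe^{2u},\qquad\ddot y=-u_y\dot x^2-u_ye^{2u}.
\]
Their divergence is $u_y\dot y$, and
\[
 \frac d{dt}\big(\dot x^2+e^{2u}\big)=2u_y\dot y\,\big(\dot x^2+e^{2u}\big).
\]
Hence the flow preserves
\[
 \big(\dot x^2+e^{2u}\big)^{-1/2}\,dx\,dy\,d\dot x\,d\dot y,
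\]
whose density is positive and analytic everywhere. For the flat volume $m_0$, however, $\beta_{m_0}$ is dual to $-u_y\,dy$, which is not closed. As in the previous example, $\Gamma^M$ is not reversible. By Kolmogorov's criterion \cite{Kol}, adding a gradient drift to account for $V$ does not make it reversible either.

\end{document}
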